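\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title{A Short Proof of the Approximation Property for Holomorphic Semi-almost Periodic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Brudnyi and Kinzebulatov that the algebras of holomorphic semi-almost periodic functions on the unit disk, with prescribed singular set and prescribed spectra, have the approximation property. The approximating operators are explicit combinations of Bochner--Fej\'er and Fej\'er means. A variant of the construction gives the metric approximation property.
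\end{abstract}

\section{Introduction}

This note concerns the algebras $SAP_\Sigma(S)\cap H^\infty(\D)$ of \textit{holomorphic semi-almost periodic functions} on the unit disk $\D$. Near each point $s$ of the circle $\partial\D$, and on each side of $s$, such a function is asymptotically almost periodic in the logarithm of the distance to $s$. The model example is $(1-\bar sz)^{i\lambda}$, $\lambda\in\R$. Discontinuities are allowed on a closed set $S\subset\partial\D$, and $\Sigma$ lists the frequencies allowed at each point of $S$. These functions were introduced by Brudnyi and Kinzebulatov \cite{BK1}, whose boundary algebra generalizes one considered by Sarason \cite{Sar}.

A Banach space has the \textit{approximation property} if, on each of its compact subsets, the identity is a uniform limit of bounded operators of finite rank. If these operators can be taken of norm at most $1$, it has the \textit{metric approximation property}. Brudnyi and Kinzebulatov proved that $SAP_\Sigma(S)\cap H^\infty(\D)$ has the approximation property, first for unrestricted spectra \cite{BK2} and then in general \cite[Theorem 3.6]{BK3}. These are the only proofs known to us. Both use a criterion of Grothendieck to reduce the problem to an approximation theorem for Banach-valued functions. That theorem is obtained by extending functions to the maximal ideal space, whose structure is taken from \cite{BK1}, constructing local approximants over its fibres, and patching them by resolving two holomorphic cocycles with estimates.

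We work instead with scalar functions on the circle and write the operators down. At each boundary point $s$, a Bochner--Fej\'er mean gives a finite rank operator $Q_s$ such that $Q_sf$ is close to $f$ near $s$ and is continuous away from $s$. Let $Q$ be the sum of finitely many of the $Q_s$, chosen by compactness. Then $f-Qf$ need not be small, but it has small oscillation at every point, and so it is close to its Fej\'er mean $\sigma_n(f-Qf)$. The required operator is therefore
\[
T=Q+\sigma_n(I-Q).
\]
No patching is needed. Apart from the first facts about almost periodic functions, the proof uses only the theorems of Cauchy and Fatou and the three lines theorem. It uses no result of \cite{BK1,BK2,BK3}. The Banach-valued approximation theorem becomes a corollary. A small addition yields the metric approximation property, which we have not seen stated for these algebras.

Several of the ideas have earlier sources. Bochner--Fej\'er operators are applied to almost periodic functions on a strip in \cite[Proposition 3.1]{BK2} and \cite[Theorem 3.2]{BK3}, and the subtraction of local models at finitely many points also occurs in those papers. Using Fej\'er means to pass from continuous to holomorphic approximants is the idea of Zalcman's proof of Sarason's theorem that $H^\infty+C$ is closed; see Rudin \cite{Rud}. Combining two approximating operators as in the formula for $T$ is familiar from three-space problems, cf.\ Godefroy and Saphar \cite{GS}. The fractional powers used for the metric version are a standard device in the study of peak sets and $M$-ideals, cf.\ \cite[Chapter V]{HWW}.

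Definitions are collected in Section \ref{prelim}, the results are stated in Section \ref{results}, and Section \ref{proofs} contains the proofs. The proof of the main theorem occupies Sections \ref{proofprop} and \ref{proofmain}.

\section{Preliminaries on semi-almost periodic functions}
\label{prelim}

Unless indicated otherwise, norms of functions are (essential) supremum norms. Functions in $H^\infty(\D)$ are identified with their boundary values, and $A(\D)$ is the disk algebra. We write
\[
\Phi_n(\theta):=\sum_{|j|\le n}\Bigl(1-\frac{|j|}{n+1}\Bigr)e^{ij\theta}\ge0,
\qquad
(\sigma_ng)(z):=\int_{-\pi}^{\pi}g(ze^{-i\theta})\Phi_n(\theta)\frac{d\theta}{2\pi}
\]
for the Fej\'er kernel and the Fej\'er means. The operator $\sigma_n$ has norm $1$ on $L^\infty(\partial\D)$ and maps $H^\infty(\D)$ into the holomorphic polynomials of degree at most $n$.

The algebra $AP(\R)$ of Bohr's almost periodic functions is the uniform closure of the \textit{exponential polynomials}, that is, of the finite sums $\sum c_\lambda e^{i\lambda x}$ with real frequencies $\lambda$. We need two classical facts; see \cite[Chapter I]{Bes}.

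\begin{itemize}
\item[(A)] Every $h\in AP(\R)$ is uniformly continuous and satisfies $\|h\|=\limsup_{x\to-\infty}|h(x)|$. Its Bohr--Fourier coefficients
\[
a_\lambda(h):=\lim_{L\to\infty}\frac1L\int_{-L}^0h(x)e^{-i\lambda x}\,dx,\qquad\lambda\in\R,
\]
exist. We put $\spec(h):=\{\lambda:a_\lambda(h)\ne0\}$.

\item[(B)] (Bochner--Fej\'er.) For every finite set $H\subset AP(\R)$ and $\varepsilon>0$ there are numbers $c_\lambda$, all but finitely many of them zero, such that the operator
\[
(\beta h)(x):=\sum_\lambda c_\lambda a_\lambda(h)e^{i\lambda x}
\]
has norm at most $1$ on $AP(\R)$ and $\|h-\beta h\|<\varepsilon$ for all $h\in H$.
\end{itemize}

Here is the usual construction for (B). By density we may assume that $H$ consists of exponential polynomials. Their frequencies lie in a group $\mathbb Z\nu_1\oplus\dots\oplus\mathbb Z\nu_r$. The kernel $\sum c_\lambda e^{-i\lambda t}:=\prod_j\Phi_n(\nu_jt)$ is non-negative with mean value $1$, and $(\beta h)(x)$ is the mean value in $t$ of its product with $h(x+t)$. Thus $\|\beta\|\le1$, while $c_\lambda\to1$ as $n\to\infty$ for every $\lambda$ in the group.

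\begin{definition}[\cite{BK1}]
\label{sapdef}
The algebra $SAP(\partial\D)$ consists of those $f\in L^\infty(\partial\D)$ with the following property. Whenever $s\in\partial\D$, $k\in\{-1,1\}$ and $\varepsilon>0$, there is $h\in AP(\R)$ such that $|f(se^{ike^x})-h(x)|<\varepsilon$ for almost all $x$ in some half-line $(-\infty,x_0)$.
\end{definition}

By (A), the functions $h$ corresponding to $\varepsilon$ and $\varepsilon'$ differ in norm by at most $\varepsilon+\varepsilon'$. Letting $\varepsilon\to0$, we get a unique $f_{k,s}\in AP(\R)$ such that, outside a null set,
\begin{equation}
\label{profile}
f(se^{ike^x})=f_{k,s}(x)+o(1),\qquad x\to-\infty.
\end{equation}
Again by (A), the map $f\mapsto f_{k,s}$ is linear and multiplicative, and $\|f_{k,s}\|\le\|f\|$. If $f$ is continuous at $s$, then $f_{k,s}\equiv f(s)$.

\begin{definition}[\cite{BK3}]
Let $S\subset\partial\D$ be closed, and for $s\in S$, $k\in\{-1,1\}$ let $\Sigma(s,k)\subset\R$ be an additive semi-group containing $0$. The Banach algebra $SAP_\Sigma(S)$ consists of the $f\in SAP(\partial\D)$ that are continuous on $\partial\D\setminus S$ and satisfy $\spec(f_{k,s})\subset\Sigma(s,k)$ for all $s\in S$ and $k\in\{-1,1\}$.
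\end{definition}

The functions $f_{k,s}$ are those of \cite[Section 2]{BK3}, up to the labelling of the two sides of $s$. By Proposition \ref{sides} below, the labelling is immaterial for holomorphic functions.

\section{Holomorphic semi-almost periodic functions: main results}
\label{results}

\noindent{\bf 3.1.} From now on $S$ and $\Sigma$ are fixed and
\[
\A:=SAP_\Sigma(S)\cap H^\infty(\D).
\]
We set $\Sigma(s):=\Sigma(s,-1)\cap\Sigma(s,1)$ for $s\in S$ and $\Sigma(s):=\{0\}$ for $s\notin S$. Let $\Pi:=\{\zeta\in\mathbb C:0\le\Imag\zeta\le\pi\}$, and let $\Log$ be the principal logarithm.

For a holomorphic function, the behaviour on one side of $s$ determines that on the other. This is \cite[Proposition 3.4]{BK3}, where it is deduced from the description of the maximal ideal space. We shall obtain it from Cauchy's theorem.

\begin{proposition}
\label{sides}
If $f\in\A$, $s\in\partial\D$ and $\lambda\in\R$, then
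\[
a_\lambda(f_{-1,s})=e^{-\pi\lambda}a_\lambda(f_{1,s}).
\]
In particular, both coefficients vanish unless $\lambda\in\Sigma(s)$.
\end{proposition}

\begin{example}
\label{model}
The function $\ell_s(z):=\Log\bigl(i(1-\bar sz)\bigr)$ is holomorphic in $\D$ and maps $\bar\D\setminus\{s\}$ continuously into $\Pi$. For $0<\theta<2\pi$ we have $\ell_s(se^{i\theta})=\ln(2\sin\frac\theta2)+\frac{i\theta}2$. Hence, as $x\to-\infty$,
\[
\ell_s(se^{ie^x})=x+o(1),\qquad \ell_s(se^{-ie^x})=x+i\pi+o(1).
\]
An exponential polynomial $P$ is bounded and uniformly continuous on $\Pi$. Therefore $P\circ\ell_s$ belongs to $H^\infty(\D)$, is continuous on $\bar\D\setminus\{s\}$, and
\begin{equation}
\label{modelprofile}
(P\circ\ell_s)_{1,s}(x)=P(x),\qquad (P\circ\ell_s)_{-1,s}(x)=P(x+i\pi).
\end{equation}
In particular, $e_{s,\lambda}:=e^{i\lambda\ell_s}$ belongs to $\A$ for every $\lambda\in\Sigma(s)$.
\end{example}

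\noindent{\bf 3.2.} Let $\mathcal P\subset\A$ be the linear span of the holomorphic polynomials and the functions $e_{s,\lambda}$ with $s\in S$, $\lambda\in\Sigma(s)$. The first assertion of our main theorem is \cite[Theorem 3.6]{BK3}.

\begin{theorem}
\label{main}
The space $\A$ has the approximation property. Moreover, the approximating operators can be chosen with range in $\mathcal P$.
\end{theorem}

The norms of the operators can also be controlled.

\begin{theorem}
\label{metric}
The space $\A$ has the metric approximation property.
\end{theorem}

\noindent{\bf 3.3.} Let
\[
\varphi_s(z):=\frac{2i(s-z)}{s+z},
\]
a conformal map of $\D$ onto the upper half-plane. As in \cite{BK3}, let $A_\Sigma^S$ be the closed subalgebra of $H^\infty(\D)$ generated by $A(\D)$ and the functions $(z+s)\varphi_s(z)^{i\lambda}$ with $s\in S$, $\lambda\in\Sigma(s)$. (Up to constant factors, these are the generators used there.)

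For a Banach space $B$ and a space $X$ of functions on $\partial\D$, denote by $X\otimes B$ the uniform closure of the finite sums $\sum f_lb_l$ with $f_l\in X$, $b_l\in B$. We identify its elements with their Poisson integrals, and write $H^\infty_B(\D)$ for the bounded holomorphic $B$-valued functions on $\D$. Theorem \ref{main} gives back \cite[Theorem 3.8 and Corollary 3.9]{BK3}.

\begin{corollary}
\label{vector}
For every Banach space $B$,
\[
\bigl(SAP_\Sigma(S)\otimes B\bigr)\cap H^\infty_B(\D)=A_\Sigma^S\otimes B.
\]
In particular, $\A=A_\Sigma^S$.
\end{corollary}

\section{Proofs}
\label{proofs}

\subsection{Proof of Proposition \ref{sides}}
\label{proofprop}

The inverse of $\Log\circ\varphi_s$ is $\psi(\zeta)=s(2i-e^\zeta)/(2i+e^\zeta)$. It maps the interior of $\Pi$ onto $\D$ and is conformal across both edges of $\Pi$. On the edges,
\[
\psi(x)=se^{i\theta(x)},\qquad\psi(x+i\pi)=se^{-i\theta(x)},\qquad \theta(x):=2\arctan(e^x/2),
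\]
and $\ln\theta(x)=x+o(1)$ as $x\to-\infty$.

The function $G(\zeta):=f(\psi(\zeta))e^{-i\lambda\zeta}$ is bounded and holomorphic inside $\Pi$. By Fatou's theorem it has vertical limits almost everywhere on the edges. By \eqref{profile} and the uniform continuity of $f_{\pm1,s}$, these limits satisfy, as $x\to-\infty$,
\[
G(x)=f_{1,s}(x)e^{-i\lambda x}+o(1),\qquad
G(x+i\pi)=e^{\pi\lambda}f_{-1,s}(x)e^{-i\lambda x}+o(1).
\]
Apply Cauchy's theorem to the rectangle $[-L,0]\times[y,\pi-y]$ and let $y\to0$. By bounded convergence,
\[
\left|\int_{-L}^0G(x)\,dx-\int_{-L}^0G(x+i\pi)\,dx\right|\le2\pi\|G\|.
\]
Dividing by $L$ and letting $L\to\infty$, we get $a_\lambda(f_{1,s})=e^{\pi\lambda}a_\lambda(f_{-1,s})$. The last assertion follows from the definition of $SAP_\Sigma(S)$ if $s\in S$, and from the continuity of $f$ at $s$ if $s\notin S$. \qed

\subsection{Proof of Theorem \ref{main}}
\label{proofmain}

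Fix a compact set $K\subset\A$ and $\varepsilon>0$. We first approximate near one point.

\begin{lemma}
\label{local}
For every $s\in\partial\D$ there are an open arc $U_s\ni s$ and a finite rank operator $Q_s$ on $\A$, with $\|Q_s\|\le1$ and with range in the span of $\{e_{s,\lambda}:\lambda\in\Sigma(s)\}$, such that
\[
|f-Q_sf|\le\varepsilon\quad\text{a.e.\ on } U_s\quad\text{for all } f\in K.
\]
\end{lemma}

\begin{proof}
Let $E$ be a finite $\varepsilon/3$-net in $K$. Choose $\beta$ as in (B) so that $\|f_{k,s}-\beta f_{k,s}\|<\varepsilon/3$ for $f\in E$, $k=\pm1$. For $f\in\A$ put
\[
P_f(\zeta):=\sum_\lambda c_\lambda a_\lambda(f_{1,s})e^{i\lambda\zeta},\qquad Q_sf:=P_f\circ\ell_s.
\]
By Proposition \ref{sides}, only frequencies in $\Sigma(s)$ occur in $P_f$, and
\[
P_f(x)=(\beta f_{1,s})(x),\qquad P_f(x+i\pi)=(\beta f_{-1,s})(x).
\]
Thus $|P_f|\le\|f\|$ on both edges of $\Pi$, and hence on $\Pi$ by the three lines theorem. So $\|Q_s\|\le1$.

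By \eqref{modelprofile}, $(f-Q_sf)_{k,s}=f_{k,s}-\beta f_{k,s}$. Hence \eqref{profile} gives an open arc $U_s\ni s$ on which $|f-Q_sf|\le\varepsilon/3$ a.e.\ for every $f\in E$. Since $\|I-Q_s\|\le2$, the bound $\varepsilon$ holds on $U_s$ for every $f\in K$.
\end{proof}

For $g\in L^\infty(\partial\D)$ and $t\in\partial\D$, measure the oscillation of $g$ at $t$ by
\[
\omega(g,t):=\inf\bigl\{\|g-c\|_{L^\infty(U)}:\ c\in\mathbb C,\ U\ni t\text{ an open arc}\bigr\}.
\]
This number does not change when a function continuous at $t$ is added to $g$. The next lemma is the usual proof of Fej\'er's theorem, with an error term.

\begin{lemma}
\label{fejer}
Let $C\subset\partial\D$ and $H\subset L^\infty(\partial\D)$ be compact, and suppose that $\omega(g,t)\le\varepsilon$ for all $g\in H$, $t\in C$. Then, for all sufficiently large $n$,
\[
|g-\sigma_ng|\le3\varepsilon\quad\text{a.e.\ on } C\quad\text{for all } g\in H.
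\]
\end{lemma}

\begin{proof}
Fix $g\in H$, and cover $C$ by finitely many open arcs on each of which $g$ is a.e.\ within $5\varepsilon/4$ of a constant. There is $\delta\in(0,\pi)$ such that every arc $\{ze^{i\theta}:|\theta|<\delta\}$, $z\in C$, lies in one of them. For almost every $z\in C$ we then have
\[
|g(z)-(\sigma_ng)(z)|\le\frac{5\varepsilon}2+2\|g\|\int_{\delta\le|\theta|\le\pi}\Phi_n(\theta)\frac{d\theta}{2\pi}.
\]
The last term is at most $\varepsilon/4$ for large $n$. Apply this to a finite $\varepsilon/8$-net in $H$ and use $\|I-\sigma_n\|\le2$.
\end{proof}

We now prove the theorem. Choose distinct points $s_1,\dots,s_m$ such that the arcs $U_j:=U_{s_j}$ cover $\partial\D$. Put $Q_j:=Q_{s_j}$ and $Q:=Q_1+\dots+Q_m$.

Let $f\in K$ and $t\in\partial\D$. Pick $j$ with $t\in U_j$, taking $s_j=t$ if $t$ is one of the chosen points. For $l\ne j$ we have $t\ne s_l$, so $Q_lf$ is continuous at $t$. Therefore
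\begin{equation}
\label{osc}
\omega(f-Qf,t)=\omega(f-Q_jf,t)\le\varepsilon.
\end{equation}
By Lemma \ref{fejer} with $C=\partial\D$ and $H=(I-Q)K$, there is $n$ such that $\|(I-\sigma_n)(I-Q)f\|\le3\varepsilon$ for all $f\in K$. The operator
\[
T:=Q+\sigma_n(I-Q)
\]
is bounded, has finite rank and maps $\A$ into $\mathcal P$. Since $I-T=(I-\sigma_n)(I-Q)$, we have $\|f-Tf\|\le3\varepsilon$ for all $f\in K$. \qed

\subsection{Proof of Theorem \ref{metric}}

We may assume that $K$ lies in the unit ball and that $\varepsilon\le1$. Keep $s_j$, $U_j$ and $Q_j$, $1\le j\le m$, as above. For $0<\alpha<1$ define functions in $A(\D)$ by
\[
q_j(z):=(1-\bar s_jz)^\alpha,\qquad u_j:=q_1\cdots q_{j-1}(1-q_j),\qquad u_0:=q_1\cdots q_m.
\]
Then $\sum_{j=0}^mu_j=1$. Since $|q_j|+|1-q_j|\ge1$, induction on $m$ gives
\[
\sum_{j=0}^m|u_j|\le\prod_{j=1}^m\bigl(|q_j|+|1-q_j|\bigr).
\]
We have $|q_j|\le2^\alpha$ and $|\arg q_j|\le\alpha\pi/2$. So, as $\alpha\to0$, the distance from $q_j(z)$ to the segment $[0,1]$ tends to $0$ uniformly in $z$, and the product tends to $1$ uniformly. Also $q_j\to1$ uniformly on $\partial\D\setminus U_j$. We can therefore fix $\alpha$ so that
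\[
\sum_{j=0}^m|u_j|\le1+\varepsilon\ \text{ on }\partial\D,\qquad
|u_j|\le\frac\varepsilon m\ \text{ on }\partial\D\setminus U_j\quad(1\le j\le m).
\]

The compact set $U_0:=\{t\in\partial\D:|u_0(t)|\ge\varepsilon\}$ contains none of the points $s_j$. Hence \eqref{osc} gives $\omega(f,t)=\omega(f-Qf,t)\le\varepsilon$ for $f\in K$, $t\in U_0$. By Lemma \ref{fejer}, for a suitable $n$ the operator $Q_0:=\sigma_n$ satisfies $|f-Q_0f|\le3\varepsilon$ a.e.\ on $U_0$ for all $f\in K$. Put
\[
Tf:=\sum_{j=0}^mu_j\,Q_jf,\qquad\text{so that}\qquad f-Tf=\sum_{j=0}^mu_j\,(f-Q_jf).
\]
This is a finite rank operator on $\A$, and $\|T\|\le1+\varepsilon$ because every $Q_j$ has norm at most $1$. Let $f\in K$. At almost every $t\in\partial\D$, the terms of the last sum with $t\in U_j$ contribute at most $3\varepsilon(1+\varepsilon)$. In the remaining terms $|f-Q_jf|\le2$, and the numbers $|u_j(t)|$ add up to at most $2\varepsilon$. Thus $\|f-Tf\|\le10\varepsilon$. The operator $T/(1+\varepsilon)$ has norm at most $1$ and is within $11\varepsilon$ of the identity on $K$. \qed

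\subsection{Proof of Corollary \ref{vector}}

Let $s\in S$, $\lambda\in\Sigma(s)$ and $v(z):=(z+s)/(2s)$. Then $\Log\varphi_s=\ell_s-\Log v$, whence
\[
v\varphi_s^{i\lambda}-e_{s,\lambda}=(v^{1-i\lambda}-1)\,e_{s,\lambda}.
\]
The right-hand side lies in $A(\D)$, because its first factor lies in $A(\D)$ and vanishes at $s$. It follows that $\mathcal P\subset A_\Sigma^S\subset\A$. In particular, $A_\Sigma^S\otimes B$ is contained in $(SAP_\Sigma(S)\otimes B)\cap H^\infty_B(\D)$.

Conversely, let $f$ belong to the latter space. The set $\{\phi\circ f:\phi\in B^*,\ \|\phi\|\le1\}$ lies in $\A$. It is totally bounded, since $f$ is a uniform limit of finite sums of elementary tensors. By Theorem \ref{main}, the identity is approximated on this set, within a given $\varepsilon$, by an operator
\[
Tg=\sum_{l=1}^N\mu_l(g)p_l,\qquad \mu_l\in\A^*,\quad p_l\in\mathcal P.
\]
Extend each $\mu_l$ to $SAP_\Sigma(S)$ by the Hahn--Banach theorem. There is $b_l\in B$ with $\phi(b_l)=\mu_l(\phi\circ f)$ for all $\phi\in B^*$. Indeed, this is clear for finite sums of elementary tensors, and it passes to uniform limits because $\|b_l\|\le\|\mu_l\|\,\|f\|$. Now
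\[
\Bigl\|f-\sum_{l=1}^Np_lb_l\Bigr\|=\sup_{\|\phi\|\le1}\|\phi\circ f-T(\phi\circ f)\|\le\varepsilon.
\]
Hence $f\in A_\Sigma^S\otimes B$. \qed

\end{document}
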